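\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\Hc}{\mathcal H_C}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\sloppy

\title{Nonlinear damping and secular evolution in stellar dynamics,
with application to the King model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The King model is known to be a stable steady state of the Vlasov-Poisson
system. We describe how it responds to a perturbation of size $\ep$ in the
energy-Casimir distance, with no symmetry and no bounds on derivatives.
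For all time, the perturbed gravitational field consists of a slowly varying
part, discrete oscillating modes, and a remainder which is $o(\ep)$ in time
average. On every time interval of length comparable to $1/\ep$ the slow
part obeys a closed nonlinear equation for the orbital planes, on which the
modes and the remainder have no effect. The results hold for a class of
isotropic models. For small shells around a point mass we obtain
time-averaged damping of spherical perturbations, up to $o(\ep)$ and for all
time, to a static field determined by the data.
\end{abstract}

\section{Introduction}

If encounters between stars are neglected, the phase space density
$f=f(t,x,v)\geq 0$ of a galaxy satisfies the Vlasov-Poisson system
\begin{equation}\label{vp}
\partial_t f+v\cdot\nabla_x f-\nabla U_f\cdot\nabla_v f=0,\qquad
U_f=-\frac1{|\cdot|}\ast\rho_f,\qquad \rho_f=\int f\,dv,
\end{equation}
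where $x,v\in\R^3$. Its isotropic steady states have the form
\[
f_0=\phi(E),\qquad E=\tfrac12|v|^2+U_0(x),\qquad U_0=U_{f_0}.
\]
The standard examples are the King model $\phi(E)=(e^{E_0-E}-1)_+$ and the
polytropes $\phi(E)=(E_0-E)_+^k$.

{\sc Guo} and {\sc Rein} \cite{GR} proved that the King model is stable
against a class of spherically symmetric perturbations, by passing from the
second variation of the energy-Casimir functional to the functional itself.
{\sc Lemou}, {\sc M\'ehats}, and {\sc Rapha\"el} \cite{LMR} then proved
orbital stability of decreasing isotropic models against general
perturbations; see \cite{Le} for quantitative versions. We shall use the
following extension of {\sc Antonov}'s inequality \cite{An}, which is proved
in \cite[Section~3]{LMR}. Here $\Pi_E$ denotes the average over the level
sets of $E$ with respect to Liouville measure.

\begin{lemma}\label{antonov}
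Let $f_0=\phi(E)\neq0$ be a compactly supported steady state, where $\phi$
is continuous, vanishes for $E\geq E_0$ with $E_0<0$, and is $C^1$ with
$\phi'<0$ for $E<E_0$. Then for $V\in\dot H^1(\R^3)$,
\[
\A(V):=\frac1{4\pi}\int|\nabla V|^2dx
-\iint_{\{E<E_0\}}|\phi'(E)|\,|V-\Pi_EV|^2\,dv\,dx\geq0,
\]
and equality holds only if $V=c\cdot\nabla U_0$ with a constant vector $c$.
\end{lemma}

Stability does not tell us what a perturbed galaxy does. Since the work of
{\sc Lynden-Bell} \cite{LB1,LB2} it has been expected to relax through phase
mixing and Landau damping. Simulations show damped as well as persistent
oscillations \cite{RR}. The rigorous theory is mostly linear and assumes
symmetry. Oscillating modes are studied in \cite{HRS,Ku}. For small shells
around a point mass, damping in time average was obtained in \cite{HRSS}
from the RAGE theorem, and decay rates were proved in \cite{HS}.

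Nonlinear damping is understood for homogeneous states on a torus \cite{MV}.
For trapped particles the closest results are those of {\sc Chaturvedi} and
{\sc Luk} \cite{CL}, on small spherically symmetric data in an external
Kepler potential, and of {\sc Faou}, {\sc Rousset}, and {\sc Seetohul}
\cite{FRS}, on the one-dimensional HMF model. Both give decay rates for
smooth data on finite time intervals, of length about $1/\ep$ for data of
size $\ep$.

Several obstacles separate these results from the King model. The model is
not $C^1$. Its self-interaction is not small, and linear decay rates are not
available. Without symmetry there are resonances at frequency zero, and there
are infinitely many non-spherical static solutions of the linearized system.
Their fields do not decay and in general destroy the integrability of the
stellar orbits.

The purpose of this paper is to describe the nonlinear dynamics in this
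situation, to leading order in $\ep$ and for all time. We work only with the
norm which the conservation laws control. In that norm we show that on
\emph{every} time interval of length $\ep^{-1/40}$, however late, the field
follows some solution of the linearized system. This solution is as rough as
the norm allows, but the RAGE theorem is uniform on bounded sets. Hence the
continuous spectrum contributes $o(\ep)$ to the field in time average.

To reach the scale $1/\ep$ we then average the quadratic terms. The key point
is a cancellation: an oscillating mode has no mean effect on the distribution
of orbits, however irregular the mode may be. We obtain a closed equation
without any assumption on the spectrum. It is a collisionless counterpart of
the vector resonant relaxation of {\sc Rauch} and {\sc Tremaine} \cite{RT},
see also \cite{KT,FBC}, with an interaction which includes the response of
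the galaxy itself. Averaging fast waves, and removing them by the RAGE
theorem, are familiar devices in incompressible limits \cite{Sc,LM,Fe}.

We do not prove asymptotic stability. Our remainder is small compared with
the perturbation, but we do not show that it tends to zero as $t\to\infty$
for fixed $\ep$. For homogeneous plasmas such decay is false at low
regularity \cite{LZ}. We also do not decide which King models have
oscillating modes.

In Section~2 we state the results and derive the damping theorem from a
uniform linearization theorem, which is proved in Section~3. The secular
equation is derived in Section~4, and Section~5 treats spherical symmetry.
An appendix contains two facts about the unperturbed orbits.

\section{Main results}

We fix a steady state $f_0=\phi(E)\neq0$ with density $\rho_0$ and mass
$m_0$. We assume that $\phi$ is continuous, vanishes for $E\geq E_0$, where
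$E_0<0$, is real analytic with $\phi'<0$ for $E<E_0$, and satisfies
\begin{equation}\label{edge}
\lim_{E\nearrow E_0}\frac{-\phi'(E)}{(E_0-E)^{k-1}}\in\,]0,\infty[
\quad\mbox{for some }k\geq1 .
\end{equation}
This includes all King models and the polytropes with $1\leq k<7/2$. Such a
state is Lipschitz, compactly supported, and spherically symmetric about a
point which we take as the origin, and $U_0\in C^3$. We put
\[
\Omega:=\{E<E_0\},\quad \mu:=|\phi'(E)|\,{\bf 1}_\Omega,\quad
J:=x\times v,\quad L:=|J|^2 .
\]
The weight $\mu$ is bounded.

Choose $\Phi\in C^1([0,\infty[)\cap C^2(]0,\infty[)$ with $\Phi(0)=0$,
$\Phi''>0$, and $\Phi'(f_0)=E_0-E$ on $\Omega$. For the King model one can
take $\Phi(f)=(1+f)\ln(1+f)-f$. The distance used in \cite{GR} is
\[
d(f,f_0):=B(f)+\frac1{8\pi}\|\nabla U_f-\nabla U_0\|_2^2,
\]
where
\[
B(f):=\iint\bigl[\Phi(f)-\Phi(f_0)+(E-E_0)(f-f_0)\bigr]\,dv\,dx .
\]
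Non-negative, compactly supported Lipschitz data have global solutions which
conserve the energy and all Casimir functionals \cite{LP,Pf}. We fix
$M>\max f_0$ and call such a solution an \emph{$\ep$-solution} if
\[
f(0)\leq M,\qquad d(f(0),f_0)\leq\ep^2 .
\]
No constant below depends on the support or on the derivatives of $f(0)$.
The symbols $O$ and $o$ refer to $\ep\to0$ and are uniform with respect to
the solution and to all time variables.

A perturbed galaxy may drift. Let $\zeta(x)$ be $x$ times a smooth, compactly
supported radial function, with $\zeta(x)=x$ within distance $1$ of the
support of $\rho_0$. In Subsection~\ref{stabsec} we construct, for small
$\ep$, a center $a\in C^1([0,\infty[;\R^3)$ such that the perturbation
\[
u(t,x,v):=f(t,x+a(t),v)-f_0(x,v)
\]
satisfies
\begin{equation}\label{stab}
\iint\zeta\,u(t)=0,\quad d(f_0+u(t),f_0)\leq C\ep^2,\quad
|a(0)|+|\dot a(t)|\leq C\ep,\quad t\geq0 .
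\end{equation}
For spherically symmetric solutions $a=0$.

Let $X$ be the complex space $L^2(\Omega;\mu^{-1}dv\,dx)$, with scalar
product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Extension by zero
embeds it into $L^2(\R^6)$. The linearized system is
\[
\partial_tg=\Lin g:=-\T(g+\mu U_g),\qquad
\T:=v\cdot\nabla_x-\nabla U_0\cdot\nabla_v ,
\]
where $\T$ is the skew-adjoint generator of the unperturbed characteristic
flow $Z_t$. An \emph{oscillating mode} is a function $g\in X$ with
$\Lin g=i\omega g$, $\omega\in\R\setminus\{0\}$, and $U_g\neq0$.

By Lemma~\ref{flow} the kernel of $\T$ consists of the functions of $E$ and
$J$. These are even, by which we always mean invariant under
$(x,v)\mapsto(-x,-v)$. Let $\Pi$ denote restriction to $\Omega$ followed by
averaging over the level sets of $(E,J)$. It is an orthogonal projection in
both $L^2(\R^6)$ and $X$. For $u\in L^2(\R^6)$ we define the \emph{static
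potential} $V[u]$ as the even solution $V\in\dot H^1(\R^3)$ of
\begin{equation}\label{static}
\Delta V=4\pi\int\bigl(\Pi u-\mu\,(V-\Pi V)\bigr)\,dv .
\end{equation}
The operator in this equation also appears in \cite{GL}. Its quadratic form
$\A_\Pi$ is $\A$ with $\Pi$ in place of $\Pi_E$, so $\A_\Pi\geq\A$. It is a
compact perturbation of the Dirichlet form, and $\nabla U_0$ is odd. By
Lemma~\ref{antonov} it is therefore coercive on even functions. Thus $V[u]$
is well defined, and $u\mapsto\nabla V[u]$ is compact from $L^2(\R^6)$ to
$L^2(\R^3)$.

Our first result says that everything except the static potential and the
oscillating modes is damped, and stays damped.

\begin{theorem}\label{damping}
For every $\eta>0$ there exist $T_0,\ep_0>0$ and a finite set $\Lambda$ of
frequencies of oscillating modes with the following property. Let $f$ be an
$\ep$-solution with $\ep\leq\ep_0$, let $t_0\geq0$, and let
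$T_0\leq T\leq\ep^{-1/40}$. Then there are $g_\omega\in X$ with
$\Lin g_\omega=i\omega g_\omega$ and
$\sum_{\omega\in\Lambda}\|g_\omega\|^2\leq C\ep^2$ such that
\begin{equation}\label{dampest}
\frac1T\int_{t_0}^{t_0+T}\Bigl\|\nabla U_{u(t)}-\nabla V[u(t)]
-\sum_{\omega\in\Lambda}e^{i\omega t}\nabla U_{g_\omega}\Bigr\|_2^2\,dt
\leq\eta^2\ep^2 .
\end{equation}
The constant $C$ does not depend on $\eta$. If there are no oscillating
modes, then $\Lambda$ is empty and (\ref{dampest}) holds for all $T\geq T_0$.
\end{theorem}

The second result determines the evolution of $\Pi u$, and hence of the
static potential. In the slow time $s=\ep t$ it is governed by the
\emph{secular equation}
\begin{equation}\label{secular}
\partial_sq+\bigl(\nabla_J\Pi V[q]\times J\bigr)\cdot\nabla_Jq=0,
\qquad q=q(s,E,J).
\end{equation}
Let $\{h,V\}=\nabla_xh\cdot\nabla_vV-\nabla_vh\cdot\nabla_xV$. By a weak
solution we mean a bounded, weakly continuous curve $q=\Pi q$ in
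$L^2(\Omega)$ such that
\begin{equation}\label{weak}
\frac d{ds}\iint q\,h\,dv\,dx=\iint q\,\{h,V[q]\}\,dv\,dx
\end{equation}
for all $h=\tilde h(E,J)$ with
$\tilde h\in C_c^\infty(]-\infty,E_0[\times\R^3)$. This is the weak form of
(\ref{secular}), because $\Pi\{E,V\}=0$ and, since $\Pi$ commutes with
rotations,
\begin{equation}\label{torque}
\Pi\{J,V\}=-\Pi(x\times\nabla V)=\nabla_J\Pi V\times J .
\end{equation}

\begin{theorem}\label{slow}
Let $f_n$ be $\ep_n$-solutions with $\ep_n\to0$, let $t_n\geq0$ be arbitrary,
and put
\[
q_n(s):=\ep_n^{-1}\,\Pi u_n(t_n+s/\ep_n),\qquad s\geq0 .
\]
\begin{itemize}
\item[(a)] There is a weak solution $q$ of (\ref{secular}) such that, along
a subsequence and locally uniformly in $s$, $q_n(s)\rightharpoonup q(s)$ in
$L^2(\Omega)$ and $\nabla V[q_n(s)]\to\nabla V[q(s)]$ in $L^2(\R^3)$. If
$t_n=0$, then $q(0)$ is the weak limit of $\ep_n^{-1}\Pi(f_n(0)-f_0)$ along
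this subsequence.
\item[(b)] Suppose that $q_n(0)\rightharpoonup q_0$, where $q_0$ is bounded,
is uniformly Lipschitz in $J/|J|$, and does not depend on $J/|J|$ for small
$|J|$. Then the weak solution with datum $q_0$ is unique, and the whole
sequence converges.
\end{itemize}
\end{theorem}

In spherical symmetry the static potential is determined by the data for all
time, and the presence of damping becomes a purely spectral question.

\begin{theorem}\label{radial}
The following are equivalent.
\begin{itemize}
\item[(i)] There is no spherically symmetric oscillating mode.
\item[(ii)] For every $\eta>0$ there exist $T_0,\ep_0>0$ such that for all
spherically symmetric $\ep$-solutions with $\ep\leq\ep_0$, all $t_0\geq0$,
and all $T\geq T_0$,
\[
\frac1T\int_{t_0}^{t_0+T}
\bigl\|\nabla U_{f(t)}-\nabla U_0-\nabla V[f(0)-f_0]\bigr\|_2^2\,dt
\leq\eta^2\ep^2 .
\]
\end{itemize}
\end{theorem}

In Theorem~\ref{shell} we prove (ii), with no spectral hypothesis, for shells
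from \cite{HS}.

\smallskip\noindent
{\bf Remarks.}
(1) The time average in Theorem~\ref{damping} cannot be dropped. By
(\ref{stab}) and time reversal, every admissible datum of size $\ep/C$ is, up
to a translation, the value of an $\ep$-solution at any prescribed time.

\noindent
(2) The secular dynamics is not trivial. Let
$q_1=\alpha(E,L)(3J_3^2/L-1)$ with $0\neq\alpha\geq0$. Then
$\rho_{q_1}\neq0$, so $\iint q_1\Pi V[q_1]=-\A_\Pi(V[q_1])<0$. By rotation
covariance $\Pi V[q_1]$ is a non-zero function of $(E,L)$ times
$3J_3^2/L-1$, and it makes orbital planes precess about the $x_3$-axis.
A function $q_2$ which is odd in $J$ has $V[q_2]=0$. Hence $q_1+q_2$ is not
stationary if $q_2$ is not invariant under this precession.

\smallskip
The theorems rest on a comparison with the linearized flow, taken modulo
translations. For $g\in X$ let
\[
\xi(g):=\iint x\,g,\qquad p(g):=\iint v\,g,\qquad
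W_g:=U_g-m_0^{-1}p(g)\cdot v .
\]
The map $\Rc g:=g+m_0^{-1}\xi(g)\cdot\nabla_xf_0$ projects $X$ onto
$X_0:=\ker\xi$. The operator $\Lin$ is a bounded perturbation of $-\T$ and
annihilates $\nabla_xf_0$. Hence
\[
S(t):=\Rc e^{t\Lin}|_{X_0}
\]
is a strongly continuous group.

\begin{lemma}\label{linear}
\begin{itemize}
\item[(a)] The group $S$ is unitary for an equivalent scalar product on
$X_0$. Its generator is $g\mapsto-\T(g+\mu W_g)$, and $\Pi S(t)=\Pi$.
\item[(b)] Let $P_\omega$ be the spectral projection of the generator for the
point $i\omega$. Then $\Lin P_\omega=i\omega P_\omega$ for $\omega\neq0$.
Moreover, $\Pi P_0g=\Pi g$ and $U_{P_0g}=V[g]$ for $g\in X_0$.
\item[(c)] If the sesquilinear form $\beta$ on $X_0$ is given by a compact
operator, then uniformly for $\|g\|\leq1$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\beta(S(t)g,S(t)g)\,dt
=\sum_\omega\beta(P_\omega g,P_\omega g).
\]
\end{itemize}
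\end{lemma}

\begin{theorem}\label{shadow}
Let $\ep$ be sufficiently small. For every $\ep$-solution and every
$t_0\geq0$ there is a real $g\in X_0$ with $\|g\|\leq C\ep$ such that for
$0\leq t\leq\ep^{-1/40}$,
\begin{equation}\label{shadow1}
\|\nabla U_{u(t_0+t)}-\nabla U_{S(t)g}\|_2\leq C\ep^{1+1/40},
\end{equation}
and for every fixed compact operator $\mathcal K$ from $L^2(\R^6)$ into a
Banach space,
\begin{equation}\label{shadow2}
\mathcal K\bigl(u(t_0+t)-S(t)g\bigr)=o(\ep).
\end{equation}
If $f$ is spherically symmetric, then so is $g$.
\end{theorem}

Both are proved in the next section. We first use them to obtain the damping
theorem.

\smallskip\noindent
{\bf Proof of Theorem~\ref{damping}.}
The operator $Ag:=\nabla U_g$ is compact from $X_0$ to $L^2(\R^3)$, and the
$P_\omega$ are mutually orthogonal. Therefore
\[
\Lambda:=\{\omega\neq0\mid\|AP_\omega\|>\eta\}
\]
is finite, and it consists of frequencies of oscillating modes. Take $g$
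from Theorem~\ref{shadow} and put
$g':=g-P_0g-\sum_{\omega\in\Lambda}P_\omega g$. By Lemma~\ref{linear}~(c)
there is a $T_0$, depending only on $\eta$, such that for $T\geq T_0$,
\[
\frac1T\int_0^T\|AS(t)g'\|_2^2\,dt
\leq\sum_{\omega\notin\Lambda\cup\{0\}}\|AP_\omega g\|_2^2+\eta^2\|g'\|^2
\leq C\eta^2\ep^2 .
\]
By Lemma~\ref{linear}~(a), (b) and (\ref{shadow2}),
\[
AP_0g=\nabla V[S(t)g]=\nabla V[u(t_0+t)]+o(\ep).
\]
Together with (\ref{shadow1}) this gives (\ref{dampest}) with
$g_\omega=e^{-i\omega t_0}P_\omega g$, once $\eta$ is replaced by $\eta/C$.
For the last assertion, divide a long interval into intervals with lengths
between $T_0$ and $2T_0$.
\prfe

\section{Proof of Lemma~\ref{linear} and Theorem~\ref{shadow}}

\subsection{The linearized flow}

The operator $Kg:=-\mu U_g$ is compact and self-adjoint on $X$, and
\[
\Lin=-\T(1-K),\qquad
\langle Kg,g\rangle=\frac1{4\pi}\|\nabla U_g\|_2^2,\qquad
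K\nabla_xf_0=\nabla_xf_0 .
\]
Put $Q(g,g'):=\langle(1-K)g,g'\rangle$. Choose functions $\Psi_j$ with
$\Psi_j(0)=0$ whose derivatives lie in $C_c^\infty(]0,\infty[)$ and are dense
in $C_0(]0,\infty[)$. Let $\ell_j(g):=\iint\Psi_j'(f_0)\,g$.

\smallskip\noindent
{\em Proof of Lemma~\ref{linear} (a).}
We claim that for some $N$ the form
\[
[g]^2:=Q(g,g)+N\sum_{j\leq N}|\ell_j(g)|^2
\]
is coercive on $X_0$. Otherwise there are real unit vectors $g_N\in X_0$ at
which the $N$-th form is at most $1/N$. A weak limit point $g\in X_0$
satisfies $\|g\|^2\leq1\leq\langle Kg,g\rangle$ and $\ell_j(g)=0$ for all
$j$. The latter means that $\Pi_Eg=0$. By Lemma~\ref{antonov},
\begin{align*}
\langle Kg,g\rangle&=-\iint g\,(U_g-\Pi_EU_g)\\
&\leq\|g\|\Bigl(\iint\mu\,|U_g-\Pi_EU_g|^2\Bigr)^{1/2}
\leq\|g\|\,\langle Kg,g\rangle^{1/2}.
\end{align*}
Hence equality holds throughout, and $U_g=c\cdot\nabla U_0$. But then
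$0=\xi(g)=-m_0c$, which contradicts $\langle Kg,g\rangle\geq1$.

The form $Q$ and the functionals $\ell_j$ are invariant under $e^{t\Lin}$,
since $\T$ is skew-adjoint and annihilates functions of $E$. They are also
invariant under $\Rc$. Thus $S$ is unitary for the norm $[\,\cdot\,]$. Since
$\xi(\Lin g)=p(g)$ and $\T(\mu v)=\nabla_xf_0$, its generator is
\begin{equation}\label{gen}
\Rc\Lin g=\Lin g+m_0^{-1}p(g)\cdot\nabla_xf_0=-\T(g+\mu W_g).
\end{equation}
In particular, $\Pi S(t)=\Pi$.

For later use we note that $[g]=[\Rc g]$ yields a constant $0<c_0<1$ such
that
\begin{equation}\label{coercive}
\langle Kg,g\rangle\leq(1-c_0)\|g\|^2
+C\sum_{j\leq N}|\ell_j(g)|^2+C|\xi(g)|^2,\qquad g\in X .
\end{equation}

\noindent
{\em Proof of (b).}
We have $p(\nabla_xf_0)=0$ and
\[
p(\Lin g)=-\iint\nabla U_0\,(g+\mu U_g)
=-\int\rho_g\nabla U_0+\int U_g\nabla\rho_0=0 .
\]
An eigenvector of (\ref{gen}) with non-zero eigenvalue therefore has $p=0$,
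and is an eigenvector of $\Lin$.

The vector $g':=P_0g$ is the limit of the time averages of $S(t)g$, so
$\Pi g'=\Pi g$. Since $g'+\mu W_{g'}\in\ker\T$,
\begin{equation}\label{fixed}
g'=\Pi g-\mu\,(W_{g'}-\Pi W_{g'}).
\end{equation}
We integrate in $v$ and use $\Pi v=0$ and $\int\mu v\,dv=0$. This shows that
$U_{g'}$ solves (\ref{static}) with $u=g$. Hence $V:=U_{g'}-V[g]$ satisfies
$\A(V)\leq\A_\Pi(V)=0$, so that $V=c\cdot\nabla U_0$. Now $\xi(g')=0$ and
$V[g]$ is even. Thus $\int x\,\Delta V\,dx=0$, which gives $c=0$.

\smallskip\noindent
{\em Proof of (c).}
This is a version of the RAGE theorem, and we recall the argument. We must
show that for compact $G$ the time averages of $S(-t)GS(t)$ converge in norm
to $\sum_\omega P_\omega GP_\omega$. By approximation we may take $G$ of
finite rank. Von Neumann's ergodic theorem in the Hilbert-Schmidt class gives
a limit $G'$ which commutes with $S$, and
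$P_\omega G'P_\omega=P_\omega GP_\omega$. The eigenspaces of $G'^*G'$ with
non-zero eigenvalue are finite-dimensional and invariant under $S$. So $G'$
vanishes on the orthogonal complement of the eigenvectors of $S$, and
$G'=\sum_\omega P_\omega G'P_\omega$.
\prfe

\subsection{Splitting a perturbation}

A nonlinear perturbation need not belong to $X$. The next lemma shows that it
differs from an element of $X$ by a function whose mass and field are of
higher order.

\begin{lemma}\label{split}
Let $0\leq f\leq M$ and $B(f)\leq\sigma^2\leq1$. Then $u:=f-f_0$ can be
written as $u=u_1+u_2$ with $u_1\in X$,
\[
\|u_1\|^2\leq2(1+c_0)B(f),\qquad \|u\|_2+\|u_2\|_2\leq C\sigma,
\]
\[
\iint(1+|v|^2)|u_2|\leq C\sigma^{4/3},\qquad
\|\rho_{|u_2|}\|_p\leq C\sigma^{8/7}\quad\mbox{for }1\leq p\leq7/5 .
\]
In particular, $\|\nabla U_{u_2}\|_2\leq C\sigma^{8/7}$.
\end{lemma}

\prf
Let $b$ denote the integrand of $B(f)$. By (\ref{edge}) the function
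$s^{1-1/k}\Phi''(s)$ extends to a positive continuous function on $[0,2M]$.
Hence $\Phi''$ is bounded below there, and $b\geq cu^2$. On $\Omega$ we have
$\Phi''(f_0)=1/\mu$. If $\theta>0$ is small, it follows that
\[
b\geq\frac{u^2}{2(1+c_0)\mu}\qquad\mbox{on }
\Omega':=\Omega\cap\{|u|\leq\theta f_0\}.
\]
With $u_1:=u{\bf 1}_{\Omega'}$ this gives the first two estimates.

Outside $\Omega'$ we have
\begin{equation}\label{lineargrowth}
b\geq c\,|E-E_0|\,|u| .
\end{equation}
Indeed, outside $\Omega$ this follows from $\Phi\geq0$. On
$\Omega\setminus\Omega'$, convexity shows that $b/|u|$ is at least its value
at $u=\pm\theta f_0$. That value is at least $cf_0/\mu\geq c'(E_0-E)$.

Put $\lambda:=|E_0|\sigma^{2/3}/2$. The set $\{|E-E_0|\leq\lambda\}$ is
bounded and has measure at most $C\lambda$. On its complement
$1+|v|^2\leq C|E-E_0|/\lambda$. By the Cauchy-Schwarz inequality and
(\ref{lineargrowth}),
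\[
\iint(1+|v|^2)|u_2|\leq C\sigma\lambda^{1/2}+C\sigma^2/\lambda
\leq C\sigma^{4/3}.
\]
The usual splitting of the velocity integral yields
\[
\|\rho_{|u_2|}\|_{7/5}\leq
C\|u_2\|_2^{4/7}\Bigl(\iint|v|^2|u_2|\Bigr)^{3/7}\leq C\sigma^{8/7}.
\]
We conclude by interpolation and the inequality
$\|\nabla U_g\|_2\leq C\|\rho_g\|_{6/5}$.
\prfe

\subsection{The stability estimate}\label{stabsec}

We now prove (\ref{stab}). This step combines the approach of \cite{GR} with
Lemma~\ref{antonov}; we include it because we need the estimate in exactly
this form. The functionals
\begin{align*}
\Hc(f)&:=\iint\Bigl(\tfrac12|v|^2f+\Phi(f)-E_0f\Bigr)
-\frac1{8\pi}\|\nabla U_f\|_2^2,\\
\mathcal C_j(f)&:=\iint\bigl(\Psi_j(f)-\Psi_j(f_0)\bigr)
\end{align*}
are conserved and translation invariant, and
\begin{equation}\label{expand}
\Hc(f)-\Hc(f_0)=B(f)-\frac1{8\pi}\|\nabla U_f-\nabla U_0\|_2^2 .
\end{equation}
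Let $0\leq f\leq M$, $\sigma^2:=B(f)\leq1$, and $\iint\zeta f=0$. By
Lemma~\ref{split} and Taylor's formula,
\[
\ell_j(u_1)=\mathcal C_j(f)+O(\sigma^{4/3}),\qquad
\xi(u_1)=O(\sigma^{4/3}),
\]
\[
\frac1{8\pi}\|\nabla U_u\|_2^2
=\frac12\langle Ku_1,u_1\rangle+O(\sigma^{15/7}).
\]
We insert (\ref{coercive}) and the bound on $\|u_1\|$ into (\ref{expand}) and
obtain
\[
c_0^2\sigma^2\leq\Hc(f)-\Hc(f_0)+C\sum_{j\leq N}\mathcal C_j(f)^2
+C\sigma^{15/7}.
\]
Lemma~\ref{split} also gives $d(f,f_0)\leq C\sigma^2$. So there is a
$\sigma_0>0$ such that
\begin{equation}\label{apriori}
d(f,f_0)\leq C\bigl|\Hc(f)-\Hc(f_0)\bigr|+C\sum_{j\leq N}\mathcal C_j(f)^2
\qquad\mbox{if }\sigma\leq\sigma_0 .
\end{equation}

Now let $f$ be an $\ep$-solution. Then $\|f(0)-f_0\|_1\leq C\ep$, and the
right hand side of (\ref{apriori}) is at most $C\ep^2$ for every translate of
every $f(t)$. Consider the $C^1$ function
\[
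G(t,a):=\iint\zeta(x-a)f(t,x,v)\,dv\,dx .
\]
On $\{|a|\leq1\}$ we have $G(0,a)=-m_0a+O(\ep)$ in $C^1$. Hence $G(0,\cdot)$
has a unique zero $a(0)$ there, and $a(0)=O(\ep)$. By (\ref{expand}) and
$D^2U_0\in L^2$, the translated datum satisfies $B(f_0+u(0))\leq C\ep^2$.

As long as $B(f_0+u(t))$ is small, $\partial_aG$ is close to $-m_0\,\mathrm{id}$.
The implicit function theorem then continues $a$, and (\ref{apriori})
applies. By continuity $a$ exists for all $t\geq0$, and
$d(f_0+u(t),f_0)\leq C\ep^2$. Differentiating $G(t,a(t))=0$ gives
$\iint D\zeta\,(v-\dot a)(f_0+u)=0$. By Lemma~\ref{split},
\begin{equation}\label{adot}
\dot a(t)=\frac1{m_0}\iint_\Omega v\,u(t)+O(\ep^{4/3})=O(\ep).
\end{equation}
This completes the proof of (\ref{stab}).

\subsection{Comparison with the linearized flow}\label{compsec}

Only (\ref{stab}) and the bound $f\leq M$ are used below, so we may assume
that $t_0=0$. Let $0\leq t\leq\ep^{-1/40}$, and split $u=u_1+u_2$ at each time
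as in Lemma~\ref{split}. The perturbation satisfies
\[
\partial_tu+\T u=-\mu\,v\cdot\nabla U_u+\dot a\cdot\nabla_xf_0
+\operatorname{div}_{x,v}(uY),\qquad Y:=(\dot a,\nabla U_u).
\]
Let $\tilde g(t)\in X$ be the solution of
\begin{equation}\label{gtilde}
\partial_t\tilde g+\T\tilde g=-\mu\,v\cdot\nabla U_u+\dot a\cdot\nabla_xf_0,
\qquad\tilde g(0)=u_1(0).
\end{equation}
Since $\Omega$ is invariant under $Z_t$, the difference $e:=u-\tilde g$ solves
\[
\partial_te+\T e=\operatorname{div}_{x,v}(uY),\qquad e(0)=u_2(0)
\]
on $\R^6$. Thus the term which loses a derivative is propagated by pure
transport.

\smallskip\noindent
{\em Estimate of $e$.}
Let $\psi\in H^1(\R^6)$ be supported in the compact invariant set
$D:=\{E\leq E_0/2\}$. Then
\begin{equation}\label{duhamel}
\iint e(t)\,\psi=\iint u_2(0)\,\psi\circ Z_t
-\int_0^t\!\!\iint u(\tau)\,Y(\tau)\cdot\nabla(\psi\circ Z_{t-\tau})\,d\tau .
\end{equation}
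For the first term we use $H^1(\R^6)\subset L^3(\R^6)$ and
\[
\|u_2\|_{3/2}\leq\|u_2\|_1^{1/3}\|u_2\|_2^{2/3}\leq C\ep^{10/9}.
\]
For the second, $\|\rho_u\|_{7/5}\leq C\ep$ and the Hardy-Littlewood-Sobolev
inequality give $\|Y\|_{L^{21/8}(D)}\leq C\ep$. Since $|u|\leq M$ and
$\|u\|_2\leq C\ep$, we also have $\|u\|_{42/5}\leq C\ep^{5/21}$. Hence
$\|uY\|_{L^2(D)}\leq C\ep^{26/21}$. By Lemma~\ref{flow}~(a),
\begin{equation}\label{eweak}
\Bigl|\iint e(t)\,\psi\Bigr|
\leq C\bigl(\ep^{10/9}+\ep^{26/21}(1+t)^6\bigr)\|\psi\|_{H^1}
\leq C\ep^{21/20}\|\psi\|_{H^1}.
\end{equation}
Let $\chi$ be a smooth function of $E$ which equals $1$ on $\Omega$ and
vanishes outside $D$. Then $(1-\chi)e=(1-\chi)u_2$. For
$\varphi\in\dot H^1(\R^3)$ we apply (\ref{eweak}) to $\psi=\chi\varphi$, and
bound the remaining part of $\iint e\varphi$ by
$C\|\rho_{|u_2|}\|_{6/5}\|\varphi\|_6$. By duality,
\begin{equation}\label{efield}
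\|\nabla U_{e(t)}\|_2\leq C\ep^{21/20}.
\end{equation}

\noindent
{\em Estimate of $\tilde g$.}
Equation (\ref{gtilde}) can be written as
\[
\partial_t\tilde g=\Lin\tilde g-\mu\,v\cdot\nabla U_e+\dot a\cdot\nabla_xf_0 .
\]
The projection $\Rc$ removes the last term. With $g:=\Rc u_1(0)$ we get
\[
\Rc\tilde g(t)=S(t)g-\int_0^tS(t-\tau)\,
\Rc\bigl(\mu\,v\cdot\nabla U_{e(\tau)}\bigr)\,d\tau .
\]
Now $\|\mu\,v\cdot\nabla U_e\|\leq C\|\nabla U_e\|_2$. By (\ref{stab}),
$|\xi(\tilde g)|=|\iint\zeta e|\leq C\|\nabla U_e\|_2$. Since $S$ is bounded,
(\ref{efield}) implies that
\begin{equation}\label{gclose}
\|\tilde g(t)-S(t)g\|\leq C(1+t)\,\ep^{21/20}\leq C\ep^{1+1/40}.
\end{equation}

\noindent
{\em Conclusion of the proof of Theorem~\ref{shadow}.}
The estimates (\ref{efield}) and (\ref{gclose}) give (\ref{shadow1}). The
functions $\ep^{-1}(u(t)-S(t)g)$ are bounded in $L^2(\R^6)$. By
(\ref{eweak}), (\ref{gclose}), and $\|u_2\|_1\leq C\ep^{4/3}$, they tend to
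zero in the sense of distributions along any sequence of solutions and
admissible times with $\ep\to0$. They therefore tend to zero weakly in $L^2$,
and (\ref{shadow2}) follows. The construction of $g$ preserves spherical
symmetry.
\prfe

\section{Proof of Theorem~\ref{slow}}

\subsection{The oscillating modes do not act on the slow part}

Fix a test function $h$ as in (\ref{weak}). The map $g\mapsto\{h,W_g\}$ is
compact from $X_0$ to $L^2(\R^6)$. Hence the forms
\[
\beta(g,g'):=\iint g\,\overline{\{h,W_{g'}\}},\qquad
\gamma(u):=\iint\Pi u\,\{h,V[u]\}
\]
are given by compact operators, on $X_0$ and on the real space $L^2(\R^6)$
respectively.

\begin{lemma}\label{cancel}
For real $g\in X_0$ we have $\beta(P_0g,P_0g)=\gamma(g)$, and
$\re\beta(P_\omega g,P_\omega g)=0$ for all $\omega\neq0$.
\end{lemma}

\prf
Since $\{h,E\}=0$, the Hamiltonian flow of $h$ preserves $\mu$ and commutes
with $Z_t$. It induces a unitary group $e^{\tau\mathcal D}$ on $X$, with
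generator $\mathcal D=\{h,\cdot\}$. The difference quotients
\[
\mathcal D_\tau:=\frac{e^{\tau\mathcal D}-e^{-\tau\mathcal D}}{2\tau}
\]
are bounded and skew-adjoint, and they commute with $\T$ and $\Pi$. Put
$g':=P_\omega g$ and $w:=\mu W_{g'}$. Since $W_{g'}\in H^1_{\rm loc}$, the
function $w$ lies in the domain of $\mathcal D$, and
\[
\beta(g',g')=\langle g',\mathcal Dw\rangle
=\lim_{\tau\to0}\langle g',\mathcal D_\tau w\rangle .
\]

Let $\omega\neq0$ and $y:=g'+w$. The eigenvalue equation says that
$g'=i\omega^{-1}\T y$, where $i\omega^{-1}\T$ is self-adjoint. Thus
\[
\langle g',\mathcal D_\tau y\rangle=\langle y,\mathcal D_\tau g'\rangle
=-\langle\mathcal D_\tau y,g'\rangle
\]
is purely imaginary. So is $\langle g',\mathcal D_\tau g'\rangle$, and hence
so is their difference $\langle g',\mathcal D_\tau w\rangle$.

Let $\omega=0$. Then $g'$ is real, and $g'=\Pi g-(1-\Pi)w$ by (\ref{fixed}).
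Since
\[
\langle(1-\Pi)w,\mathcal D_\tau w\rangle
=\langle(1-\Pi)w,\mathcal D_\tau(1-\Pi)w\rangle=0,
\]
we obtain $\beta(g',g')=\iint\Pi g\,\{h,W_{g'}\}$. By
Lemma~\ref{linear}~(b), $W_{g'}=V[g]-c\cdot v$ for some $c\in\R^3$. The
function $\{h,c\cdot v\}=c\cdot\nabla_xh$ is odd while $\Pi g$ is even, so
this term drops out.
\prfe

\subsection{Passage to the limit}

For an $\ep$-solution put $I(t):=\iint u(t)\,h=\iint\Pi u(t)\,h$. The function
$f_0+u$ is transported by the Hamiltonian $E+U_u-\dot a\cdot v$, and
$\{h,E\}=\{h,f_0\}=0$. Therefore
\begin{equation}\label{idot}
\dot I=\iint u\,\{h,U_u-\dot a\cdot v\}=O(\ep^2).
\end{equation}
Given $t_0\geq0$, take $g$ from Theorem~\ref{shadow}. By (\ref{shadow1}),
(\ref{adot}), and (\ref{shadow2}), at time $t_0+t$ we have
\[
\{h,U_u-\dot a\cdot v\}=\{h,W_{S(t)g}\}+o(\ep)\quad\mbox{in }L^2(\R^6).
\]
We apply (\ref{shadow2}) once more, to the adjoint of $g\mapsto\{h,W_g\}$,
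and find that
\[
\dot I(t_0+t)=\beta(S(t)g,S(t)g)+o(\ep^2),\qquad 0\leq t\leq\ep^{-1/40}.
\]
In the same way $\gamma(g)=\gamma(u(t_0))+o(\ep^2)$.

Let $\eta>0$. We average in $t$, take real parts, and use
Lemmas~\ref{linear}~(c) and \ref{cancel}. There is a $T$, depending only on
$\eta$ and $h$, such that for all small $\ep$ and all $t_0\geq0$,
\[
\Bigl|\frac{I(t_0+T)-I(t_0)}T-\gamma(u(t_0))\Bigr|\leq\eta\,\ep^2 .
\]
Integration over $t_0\in[t_1,t_2]$ and (\ref{idot}) give
\[
\Bigl|I(t_2)-I(t_1)-\int_{t_1}^{t_2}\gamma(u(t))\,dt\Bigr|
\leq\eta\,\ep^2(t_2-t_1)+CT\ep^2 .
\]
In the variables of the theorem this reads
\begin{equation}\label{approx}
\Bigl|\iint\bigl(q_n(s_2)-q_n(s_1)\bigr)h
-\int_{s_1}^{s_2}\gamma(q_n(s))\,ds\Bigr|\leq\eta\,(s_2-s_1)+CT\ep_n .
\end{equation}

The functions $q_n(s)$ are bounded in $L^2$. By (\ref{idot}) the functions
$s\mapsto\iint q_n(s)h$ are uniformly Lipschitz, and the test functions $h$
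are dense in the range of $\Pi$. By the Arzel\`a-Ascoli theorem a subsequence
converges weakly, locally uniformly in $s$, to a weakly continuous curve $q$.
Compactness gives the convergence of $\nabla V[q_n]$ and of $\gamma(q_n)$.
Letting $n\to\infty$ and then $\eta\to0$ in (\ref{approx}) proves
(\ref{weak}).

Finally, $a(0)=O(\ep)$ and $\iint f_0\nabla_xh=0$ imply that
$I(0)=\iint(f(0)-f_0)h+O(\ep^2)$. This identifies $q(0)$ when $t_n=0$, and
part (a) is proven.

\subsection{Uniqueness}

Let $q$ be a weak solution with datum $q_0$ as in (b), where $q_0$ does not
depend on $J/|J|$ for $|J|<j_0$. We work on a bounded interval of slow time,
and write $\Theta[q]$ for the vector field (\ref{torque}) with $V=V[q]$.

This field is tangent to the spheres on which $E$ and $|J|$ are constant, and
is divergence free on them. Liouville measure induces the uniform measure on
each sphere. Since $V[q]$ is bounded in $H^2_{\rm loc}$, on almost every
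sphere $q\in L^2_sL^2$ solves a transport equation with velocity in
$L^2_sH^1$. By the commutator lemma of {\sc DiPerna} and {\sc Lions}
\cite{DL}, such solutions are renormalized, and unique for a given velocity.
In particular, $q(s)$ is equimeasurable with $q_0$ on almost every sphere.
Hence $q$ is bounded, and $q(s)=q_0$ for $|J|<j_0$.

By (\ref{static}) and $H^2_{\rm loc}\subset L^\infty_{\rm loc}$ we have
$\|\Delta V[q]\|_\infty\leq C\|q\|_\infty$. So $\nabla V[q]$ is log-Lipschitz.
By (\ref{torque}) the same is true of $\Theta[q]$, uniformly on the spheres
with $|J|\geq j_0$. Its flow is therefore H\"older continuous, and it
transports $q$.

Let $\delta_\tau$ be the difference operator for a rotation by the angle
$\tau$ about any fixed axis. We have shown that
$\|\delta_\tau q\|_\infty\leq C|\tau|^\alpha$ for some $0<\alpha<1$. Since
$V[\,\cdot\,]$ commutes with rotations, on the support of $\rho_0$ we get
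\[
|\delta_\tau^3V[q]|=|\delta_\tau^2V[\delta_\tau q]|
\leq C|\tau|^{2-\alpha/2}\,\|V[\delta_\tau q]\|_{C^{1,1-\alpha/2}}
\leq C|\tau|^{2+\alpha/2}.
\]
By the characterization of H\"older spaces through differences, the second
derivatives of $V[q]$ along all rotations are bounded. Thus $\Pi V[q]$ has
bounded second derivatives along great circles, and $\Theta[q]$ is uniformly
Lipschitz on the spheres with $|J|\geq j_0$. It follows that $q$ is uniformly
Lipschitz on all spheres.

If $q'$ is a second solution, then
\[
\partial_s(q-q')+\Theta[q']\cdot\nabla_J(q-q')=-\Theta[q-q']\cdot\nabla_Jq .
\]
Only tangential derivatives occur, and $\|\Theta[q-q']\|_2\leq C\|q-q'\|_2$.
Gronwall's lemma gives $q=q'$, and the proof of Theorem~\ref{slow} is
complete.
\prfe

\section{Spherically symmetric perturbations}

\subsection{Proof of Theorem~\ref{radial}}\label{radsec}

Assume (i). The group $S$ preserves spherical symmetry, so we can carry out
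the proof of Theorem~\ref{damping} in the symmetric subspace. There $\Lambda$
is empty. It remains to show that
\begin{equation}\label{frozen}
\nabla V[u(t)]-\nabla V[u(0)]=o(\ep)\quad\mbox{in }L^2,\qquad t\geq0 .
\end{equation}
As in \cite{GR} we use the conserved quantities $\iint\Psi_j(f)\,\chi(L)$,
where $\chi$ is continuous and bounded. By Taylor's formula and
$\|u\|_2\leq C\ep$,
\[
\iint\Psi_j'(f_0)\,\chi(L)\,\bigl(u(t)-u(0)\bigr)=O(\ep^2).
\]
The functions $\Psi_j'(f_0)\chi(L)$ span a dense subspace of the spherically
symmetric functions in the range of $\Pi$. Hence
$\ep^{-1}\Pi(u(t)-u(0))\rightharpoonup0$ along every sequence with $\ep\to0$,
and (\ref{frozen}) follows by compactness. This proves (ii).

Conversely, let $g_*$ be a symmetric oscillating mode with frequency
$\omega$. The mean square distance of $\re(e^{i\omega t}Ag_*)$ on $[0,T]$
from the set of constant fields tends to $\|Ag_*\|_2^2/2>0$ as $T\to\infty$.
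Choose a real, symmetric $g'\in C_c^\infty(\Omega)$ so close to $\re g_*$
that the corresponding distance for $AS(t)g'$ is at least $\|Ag_*\|_2^2/4$
for all large $T$.

For small $\sigma>0$ the datum $f_0+\sigma g'$ launches a
$C\sigma$-solution. Let $g_\sigma$ be the function which
Theorem~\ref{shadow} provides for $t_0=0$. Then $g_\sigma/\sigma$ is bounded
in $X$, and it converges weakly to $g'$ by (\ref{shadow2}). By
(\ref{shadow1}), $\sigma^{-1}\nabla U_{u(t)}\to AS(t)g'$ boundedly on every
interval $[0,T]$. Thus (ii) fails for small $\eta$.
\prfe

\subsection{Shells around a point mass}

We add the potential $-M_*/|x|$ of a fixed point mass $M_*>0$ to $U_f$ in the
Vlasov equation and to $U_0$ in $E$ and $\T$. We consider the steady states
\begin{equation}\label{shells}
f_0=\delta\,(E_0-E)_+^k\,(L-L_0)_+^l,\qquad k\geq3,\quad l\geq2,\quad L_0>0,
\end{equation}
where $E_0-U_0(0)$ is a fixed number in $]-2^{-2/3}M_*^2/(2L_0),0[$ and
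$\delta>0$ is small. Now $\mu:=|\partial_Ef_0|$ and $\Omega:=\{f_0>0\}$, and
all functions are spherically symmetric.

We use two facts from \cite[Section~1 and Theorem~1.1]{HS}. First, $\Omega$
stays in a fixed bounded set as $\delta\to0$. Second, if $\delta$ is small,
$\Pi g=0$, and $g/\mu$ is a $C^2$ function of $(|x|,x\cdot v/|x|,L)$ on
$\overline\Omega$, then
\begin{equation}\label{hs}
\|\nabla U_{e^{t\Lin}g}\|_\infty\leq C_g(1+t)^{-1},\qquad t\geq0 .
\end{equation}

Let $\lambda(L):=(\min(L,L_1)-L_0)_+^l$ with $L_1:=\sup_\Omega L$. Let $\Phi$
be the Casimir function belonging to $\phi(E)=\delta(E_0-E)_+^k$, and replace
$\Phi(f)$ by $\lambda\Phi(f/\lambda)$ in $B$ and $d$. In the definition of an
$\ep$-solution we now require $f(0)\leq M\lambda(L)$, where
$M>\sup_\Omega\phi(E)$. This condition is preserved in time, and it keeps the
stars away from the origin.

\begin{theorem}\label{shell}
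If $\delta$ is sufficiently small, then statement (ii) of
Theorem~\ref{radial} holds for the shell (\ref{shells}).
\end{theorem}

\prf
We work on the invariant set $\{L>L_0\}$ and go through the steps above.

Since $\iint\mu|V|^2\leq C\delta\|\nabla V\|_2^2$, the form $\A_\Pi$ is
coercive and $\|K\|<1$ for small $\delta$. Thus (\ref{coercive}) holds
without its last two terms. Lemma~\ref{linear} holds with $X_0=X$,
$\Rc=\mathrm{id}$, $W_g=U_g$, and the scalar product $Q$. The kernel of $\T$
now consists of the functions of $(E,L)$, because the radial motion is
periodic.

The pointwise bounds in the proof of Lemma~\ref{split} apply to $f/\lambda$,
and we multiply them by the bounded function $\lambda$. From
$1/|x|\leq|v|/\sqrt{L_0}$ we get $1+|v|^2\leq C(1+|E-E_0|)$. Hence
Lemma~\ref{split} remains true. After the energy in the field of the point
mass is added to $\Hc$, we obtain (\ref{stab}) with $a=0$.

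Lemma~\ref{flow}~(a) holds, with the same proof, on the compact set
$D=\{E\leq E_0/2,\ L\geq L_0\}$. The integrals in (\ref{duhamel}) extend only
over this set, so Subsection~\ref{compsec} gives Theorem~\ref{shadow}. In
Subsection~\ref{radsec} we use the Casimirs $\iint\Psi_j(f/\lambda)\chi(L)$
with $\chi\in C_c(]L_0,\infty[)$. Altogether, (i) implies (ii).

To verify (i), let $\omega\neq0$, let $\varphi$ be a real, smooth, radial
function of $x$, and put $y:=\mu\T\varphi$. If $\Lin g=i\omega g$, then
\begin{equation}\label{pair}
Q(g,y)=\iint\varphi\,\Lin g=i\omega\int\varphi\,\rho_g\,dx .
\end{equation}
The estimate (\ref{hs}) applies to $y$. Since $P_\omega y$ is the limit of
the time averages of $e^{-i\omega t}e^{t\Lin}y$, its field vanishes. By
(\ref{pair}), $Q(P_\omega y,y)=0$, that is, $P_\omega y=0$. Then
(\ref{pair}) shows that $\int\varphi\rho_g=0$ for every eigenvector $g$ and
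every $\varphi$. Hence there is no oscillating mode.
\prfe

\section{Appendix: The unperturbed orbits}

\begin{lemma}\label{flow}
Let $f_0$ be as in Section~2.
\begin{itemize}
\item[(a)] On $D=\{E\leq E_0/2\}$ we have $|DZ_t|\leq C(1+|t|)^5$.
\item[(b)] A function on $\Omega$ which is invariant under $Z_t$ agrees almost
everywhere with a function of $(E,J)$.
\end{itemize}
\end{lemma}

\prf
(a) Put $r=|x|$. As in the appendix of \cite{GR}, the Poisson equation shows
that along an orbit
\[
\frac{d^2}{dt^2}(x\cdot v)=-\kappa^2\,x\cdot v,\qquad
\kappa^2:=4\pi\rho_0+\frac{U_0'}r .
\]
On $D$ the function $\kappa^2$ lies between two positive constants. By
continuity it suffices to consider points $z\in D$ with $J\neq0$ whose orbit
is not circular. By Sturm's comparison theorem their radial period $\tau(z)$
lies between two positive constants as well.

We have $Z_{\tau(z)}(z)=O(z)z$, where $O(z)$ is a rotation about $J$ which
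acts on both $x$ and $v$. The turning points are simple, so $\tau$ and $O$
are $C^1$. Put $\mathsf M:=O(z)^{-1}(DZ_\tau)(z)$ with $\tau=\tau(z)$. Then
$|\mathsf M|\leq C$, and rotation invariance gives
$DZ_{n\tau}(z)=O^n\mathsf M^n$.

Let $\mathcal W\subset\R^6$ be spanned by the direction of the flow at $z$
and the vectors $\Gamma z$, $\Gamma\in\mathfrak{so}(3)$. The matrix
$\mathsf M$ fixes the former and maps $\Gamma z$ to $O^{-1}\Gamma Oz$. So it
leaves $\mathcal W$ invariant and has bounded powers there. Differentiating
$Z_{\tau(z)}(z)=O(z)z$ shows that $\mathsf M-\mathrm{id}$ maps $\R^6$ into
$\mathcal W$. Hence all eigenvalues of $\mathsf M$ have modulus at most $1$.

In a suitable unitary basis, $\mathsf M$ is the sum of a diagonal matrix of
norm at most $1$ and a strictly upper triangular matrix of norm at most $C$.
In the expansion of $\mathsf M^n$, every product with six or more strictly
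triangular factors vanishes. Thus $|\mathsf M^n|\leq C(1+n)^5$, which proves
(a) for $t\geq0$. Negative times follow by reversibility.

(b) Almost every level set of $(E,J)$ is a two-dimensional torus. On it the
flow is the suspension of a rotation of the circle by the angle
\[
\vartheta(E,L)=2\int_{r_-}^{r_+}
\frac{\sqrt L\,dr}{r^2\sqrt{2E-2U_0(r)-L/r^2}},
\]
where $r_\pm$ are the turning points. The flow is ergodic on the torus if
$\vartheta/2\pi$ is irrational.

The density $\rho_0=4\sqrt2\,\pi\int_{U_0}^{E_0}\phi(E)\sqrt{E-U_0}\,dE$ is an
analytic function of $U_0<E_0$. So $U_0$ is analytic in $r>0$ as long as
$U_0<E_0$. Hence $\vartheta$ is analytic on the connected set of parameters
of the non-circular orbits in $\Omega$ with $L>0$. At the circular orbit of
radius $r$ it has the limit
\[
2\pi\Bigl(1+\frac{4\pi r\rho_0(r)}{U_0'(r)}\Bigr)^{-1/2}.
\]
This expression tends to $\pi$ as $r\to0$. It exceeds $\pi$ for $r>0$,
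because $\rho_0$ is strictly decreasing on its support. Thus $\vartheta$ is
not constant, and $\vartheta/2\pi$ is irrational almost everywhere.
\prfe

\end{document}
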